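\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Taylor}{\mathsf{Taylor}}

\begin{document}

\title{Computing $n$-Body Motion in Polynomial Time on Average}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
This paper proves that the Newtonian three-body and four-body problems, in the plane and in space, are computable in polynomial time on average. Such a result was previously known for the planar circular restricted three-body problem. For every fixed number of bodies, the motion is computable in expected polynomial time if the algorithm may stop upon certifying that a body is about to leave a prescribed ball. An exponentially small random perturbation of the initial state suffices for this.
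The algorithm is a validated Taylor integrator, and the main work lies in counting its steps. A bounded solution is shown to spend time only $O(\rho^{3/2})$ with two bodies closer than $\rho$, however many bodies take part in the encounters. The worst-case cost of such a solution with closest approach $\eps$ is therefore polynomial in $\log(1/\eps)$. In dimension $d$, such an approach has probability $O(\eps^{(d-1)/2})$, which is a sharp quantitative form of Saari's theorem that collisions are improbable.
\end{abstract}

\section{Introduction}

This paper studies the cost of predicting the motion of $n$ point masses under Newtonian gravity. The positions $q_1,\dots,q_n\in\R^d$ obey
\begin{equation}\label{eq:newton}
\ddot q_i=\sum_{j\ne i}m_j\frac{q_j-q_i}{|q_j-q_i|^3}.
\end{equation}
Given an initial state, a time horizon $T$ and a precision $k$, the task is to compute the solution on $[0,T]$ with a guaranteed error of at most $2^{-k}$. The number of bodies and their masses are fixed, and cost is measured in bit operations. Apart from its role in astronomy, the problem is a standard test case for the thesis that classical physics can be simulated efficiently \cite{Yao,Smith}.

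No bound in terms of $k$ and $T$ alone holds for all initial states, because solutions can pass arbitrarily close to singularities. When masses and initial data are given in binary, even the three-body problem is PSPACE-hard \cite{DM}. It is therefore natural to ask about \emph{random} initial states. Kawamura, Thies and Ziegler \cite{KTZ} proved that the planar circular restricted three-body problem, in which one massless body moves in the field of two bodies on prescribed circles, is computable in polynomial time on average. For the full equations \eqref{eq:newton} the question has remained open, even for three bodies.

There are two difficulties. First, the restricted problem has a conserved quantity that bounds speed in terms of position. In the full problem a tight binary can supply unlimited energy to the other bodies, and can even drive them to infinity in finite time \cite{Xia,Xue}. So the states close to a collision need not have small volume. Second, the available complexity bounds \cite{KTZ,PG} pay a power of $1/\eps$ for an encounter at distance $\eps$.

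This paper resolves both difficulties with an \emph{enclosure for the speeds}. Along a bounded solution, any group of bodies at distance $g$ from all others has a center of mass that moves with speed $O(1+g^{-1/2})$, whatever happens inside the groups. As long as a solution satisfies this bound, its close encounters are few, short and unlikely. A solution that violates it cannot remain in the given ball, and for $n\le4$ a violation is itself unlikely. The results are:
\begin{enumerate}
\item For every $n$, a solution that stays in a ball of radius $R$ and has closest approach $\eps$ is computable in time $\poly(k,T,R,\log(1/\eps))$ (Theorem~\ref{thm:worst}).
\item For every $n$, the initial states of such solutions have volume $O(\eps^{(d-1)/2})$. The exponent is optimal (Theorem~\ref{thm:measure}).
\item For every $n$ and every initial density bounded by $D$, one can compute the solution, or certify an escape from the ball, in expected time $\poly(k,T,R,\log D)$ (Theorem~\ref{thm:expected}).
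\item For $n\in\{3,4\}$ and $d\in\{2,3\}$, the solution is computable in polynomial time on average, with no restriction on the motion (Theorem~\ref{thm:average}).
\end{enumerate}
The last statement is not proved here for $n\ge5$. It would imply that almost every solution exists for all time, which is the first problem on Simon's list \cite{Simon,Quaschner}.

\section{Background: The $n$-Body Problem}

\subsection{States and Clusters}

Fix $n\ge2$, $d\ge2$ and positive rational masses, in units where $\sum m_i=1$. Put $m=\min m_i$. The letters $C,c,a$ denote positive constants that depend only on $n$, $d$ and the masses, and may change from line to line. The same convention applies to $O(\cdot)$ and $\poly(\cdot)$.

A \emph{state} is a pair $x=(q,v)$ of positions and velocities with
$r(x)=\min_{i<j}|q_i-q_j|>0$. Write $|q|=\max_i|q_i|$ and $|v|=\max_i|v_i|$. For $R\ge1$ let
\[
\cB_R=\{x: |q|\le R,\ |v|\le R,\ r(x)\ge1/R\}.
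\]
The energy $E=K-U$ is conserved, where $K=\frac12\sum m_i|v_i|^2$ and $U=\sum_{i<j}m_im_j/|q_i-q_j|$. The flow preserves the Lebesgue measure $\vol$. If $q(t)$ is a solution, then so is $W^2q(t/W^3)$ for every $W>0$.

A \emph{cluster} is any nonempty set $S\subseteq\{1,\dots,n\}$. It has mass $m_S$, center of mass $q_S$, velocity $v_S=\dot q_S$, and \emph{gap}
\[
g_S=\min\{|q_i-q_j|: i\in S,\ j\notin S\},
\]
with $g_S=\infty$ for the full set. Internal forces cancel, so
\begin{equation}\label{eq:cut}
|\ddot q_S|\le g_S^{-2}.
\end{equation}

\subsection{Computation and Singularities}

Real inputs are given by oracles \cite{Ko}: a machine obtains a dyadic $2^{-p}$-approximation of the initial state $x_0$ at cost $p$. Its other inputs $k,T,R$ are positive integers. A \emph{$k$-bit trace} on $[0,T]$ consists of rational times $0=t_0<\dots<t_N=T$ and rational polynomials $P_j$ such that $P_j(t-t_j)$ is within $2^{-k}$ of $x(t)$ on $[t_j,t_{j+1}]$. In other words, it is a sequence of Taylor models \cite{MB} enclosing the solution.

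For random $x_0$, a running time $\tau$ is \emph{polynomial on average} if there is $\delta>0$ with $\mathbb{E}[\tau^\delta]=O(k+T)$, where the constant may depend on the distribution \cite{Levin,SSZ,KTZ}. A polynomial bound on $\mathbb{E}[\tau]$ is a stronger property.

The following classical result is used only to interpret one answer of the algorithm.

\begin{theorem}[von Zeipel, Saari; see \cite{McGehee86,Saari73,FK,DQ}]\label{thm:saari}
For almost every initial state, if the maximal solution ends at a finite time $t^*$, then $|q|$ is unbounded on $[0,t^*)$.
\end{theorem}

\section{Complexity of Bounded Motions}\label{sec:bounded}

This section treats any number of bodies. Section~\ref{sec:steps} bounds the cost of integration by an integral along the solution. Section~\ref{sec:speed} proves the speed enclosure, and Section~\ref{sec:close} uses it to control close encounters. Section~\ref{sec:times} combines these into running times.

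\subsection{Validated Steps}\label{sec:steps}

The step size is governed by a local length scale and an associated norm:
\[
\lambda(x)=\min\{1,\,r(x),\,|v|^{-2}\},\qquad
\norm{(\Delta q,\Delta v)}_\lambda=\max\{\lambda^{-1}|\Delta q|,\ \lambda^{1/2}|\Delta v|\}.
\]
Directly from the definitions,
\begin{equation}\label{eq:slow}
\norm{z-y}_{\lambda(y)}\le1/10\quad\Longrightarrow\quad\lambda(y)/2\le\lambda(z)\le2\lambda(y).
\end{equation}
A single step is validated by assuming an enclosure and showing that it has no first exit, as in the treatment of Taylor models by Qian and Platzer \cite{QP}.

\begin{lemma}[One Step]\label{lem:step}
Let $y$ be a state, $\lambda=\lambda(y)$, and $P$ the degree $p$ Taylor polynomial of the solution starting at $y$. If $\norm{z-y}_\lambda\le1/20$, then the solution $z(t)$ starting at $z$ exists for $0\le t\le\lambda^{3/2}/160$, and there
\[
\norm{z(t)-z}_\lambda\le1/50,\qquad
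\norm{z(t)-P(t)}_\lambda\le C\bigl(\norm{z-y}_\lambda+2^{-p}\bigr).
\]
\end{lemma}
\begin{proof}
Rescale lengths by $\lambda$ and time by $\lambda^{3/2}$, so that $y$ has distances at least $1$ and speeds at most $1$. On the complex ball of radius $1/10$ about $y$, a relative position has the form $w+\zeta$ with $w$ real, $|w|\ge1$ and $|\zeta|\le1/5$. The sum of the squares of its coordinates is $|w|^2(1+\theta)$ with $|\theta|\le0.44$. Hence the vector field is holomorphic on the ball, has norm at most $3$, and has derivative at most $C$.

While the solution is in the ball, it has moved by at most $3|t|$. For complex $|t|\le1/80$ this keeps it in a compact subset of the interior, so it extends holomorphically to that disc without leaving the ball. Cauchy's estimate bounds the Taylor remainder on $|t|\le1/160$ by $2^{-p}$. Gronwall's inequality compares the solutions from $y$ and $z$. \qed
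\end{proof}

Chaining these steps gives an algorithm whose cost is measured by
\[
L(t)=\int_0^t\lambda(x(s))^{-3/2}\,ds,\qquad
\beta(x_0)=\log(2+|q(0)|)+\log\frac1{\lambda(x_0)}.
\]

\begin{theorem}[Validated Integration]\label{thm:taylor}
There is a machine $\Taylor$ that outputs a $k$-bit trace in time $\poly(k,\beta(x_0),L(T))$ whenever the solution exists on $[0,T]$.
\end{theorem}

The machine runs in rounds $N=1,2,4,\dots$. Round $N$ starts from time $0$ and performs at most $N$ steps, at a precision sufficient for $N$ steps. The details are in Appendix~\ref{app:taylor}.

\subsection{Speed Enclosures}\label{sec:speed}

\begin{definition}[Speed Ratio]
For $W\ge1$, the \emph{speed ratio} of a state is
\[
\sigma_W(x)=\max_S\frac{|v_S|}{W+g_S^{-1/2}}.
\]
\end{definition}

Intuitively, $g_S^{-1/2}$ is the speed a cluster needs to cross its gap against gravity. A much faster cluster can pass its momentum on to other bodies, but that momentum cannot be turned around. To make this precise, fix a unit vector $e$, a level $b\in\R$ and a scale $\rho>0$, and define
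\[
\Phi(t)=\sum_i m_i\bigl(e\cdot q_i(t)-b\bigr)_+,\qquad F_\rho(t)=\max_{S\subseteq\{1,\dots,n\}}\varphi_S(t),
\]
where
\[
\varphi_S(t)=\sum_{i\in S}m_i\bigl(e\cdot q_i(t)-b\bigr)+\frac\rho2\,m_S^2,\qquad\varphi_\emptyset=0.
\]
The term $\rho m_S^2/2$ forces a maximizing cluster to be separated from the other bodies. This is a piecewise linear version of Graf's construction in scattering theory \cite{Graf}.

\begin{lemma}[Approximate Convexity]\label{lem:convex}
Let $q$ be a $C^1$, piecewise $C^2$ curve that satisfies \eqref{eq:cut}.
\begin{enumerate}
\item $\Phi\le F_\rho\le\Phi+\rho/2$, and every nonempty $S$ that attains the maximum at time $t$ has $g_S(t)\ge m\rho$.
\item $\Phi(t+h)+\Phi(t-h)-2\Phi(t)\ge-C|h|^{2/3}$.
\item If $\Phi$ has oscillation at most $\omega$ on an interval $J$ for all $e$ and $b$, then $|q(t)-q(s)|\le C\omega$ for $s,t\in J$.
\end{enumerate}
\end{lemma}
\begin{proof}
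1. The inequalities hold because $\Phi=F_0$. Let $S$ be a maximizer, $i\in S$ and $j\notin S$. Comparing $S$ with $S\setminus\{i\}$ and with $S\cup\{j\}$ gives
\[
e\cdot q_i-b+\rho(m_S-m_i/2)\ \ge\ 0\ \ge\ e\cdot q_j-b+\rho(m_S+m_j/2).
\]
Hence $e\cdot(q_i-q_j)\ge m\rho$.

2. By part 1 and \eqref{eq:cut}, the function $F_\rho(t)+t^2/(2m^2\rho^2)$ is touched from below, at every point, by a $C^1$ function whose one-sided second derivatives at that point are nonnegative. After adding $\eta t^2$ with $\eta>0$ and subtracting any affine function, it therefore has no interior maximum. So it is convex. The second difference of $\Phi$ is thus at least $-\rho-h^2/(m\rho)^2$. Take $\rho=|h|^{2/3}$.

3. The second difference of $\Phi$ in $b$ with step $\delta$ is $\sum_jm_j(\delta-|e\cdot q_j-b|)_+$. Choose $b=e\cdot q_i(t)$ and $\delta=\min_j|b-e\cdot q_j(s)|$. The sum is $0$ at time $s$ and at least $m\delta$ at time $t$, so $\delta\le4\omega/m$. For fixed $s$, the connected set $e\cdot q_i(J)$ therefore lies in a union of $n$ intervals of length $8\omega/m$. \qed
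\end{proof}

\begin{theorem}[Speed Enclosure]\label{thm:speed}
There is a constant $\Lambda\ge1$ with the following property. Let $R\ge1$ and $|v(0)|\le R$, and suppose that the solution exists on $[0,T+1]$ with $|q|\le R$. Then for all $s,t\in[0,T]$,
\[
|q(t)-q(s)|\le C\bigl(R|t-s|+|t-s|^{2/3}\bigr),\qquad\sigma_R(x(t))\le\Lambda.
\]
\end{theorem}
\begin{proof}
Extend $q$ to $[-1,0]$ by straight lines with velocities $v(0)$. Then \eqref{eq:cut} still holds, and $|q|\le2R$. For $s\in[0,T+\frac12]$ and $0<|h|\le\frac12$ put $Q(h)=(\Phi(s+h)-\Phi(s))/|h|$. If $|h|\le\frac14$, Lemma~\ref{lem:convex}(2) gives
\[
Q(h)\le Q(2h)+C|h|^{-1/3}.
\]
If $|h|>\frac14$, then $Q(h)\le16R$. Doubling $h$ and summing the geometric series yields $Q(h)\le C(R+|h|^{-1/3})$. Both signs of $h$ are allowed, so
\[
|\Phi(t)-\Phi(s)|\le C\bigl(R|t-s|+|t-s|^{2/3}\bigr)\qquad(s,t\in[0,T+\tfrac12]),
\]
the case $|t-s|>\frac12$ being trivial. Lemma~\ref{lem:convex}(3) gives the first claim on $[0,T+\frac12]$.

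Now let $t\le T$, $g=g_S(t)$ and $h=\min\{\frac12,\,cg/R,\,cg^{3/2}\}$. For small $c$, no body moves more than $g/4$ during $[t,t+h]$, so $|\ddot q_S|\le4/g^2$ there. Hence
\[
|v_S(t)|\le\frac{|q_S(t+h)-q_S(t)|}{h}+\frac{2h}{g^2}\le C\bigl(R+h^{-1/3}+g^{-1/2}\bigr).
\]
Since $(R/g)^{1/3}\le R+g^{-1/2}$, the right side is at most $C(R+g^{-1/2})$. \qed
\end{proof}

From now on $\Lambda$ is a fixed integer for which Theorem~\ref{thm:speed} holds. It is taken to be at least the constant $\Lambda_0$ of Lemma~\ref{lem:pairs}, which does not depend on $\Lambda$. The next definition leaves room for checking the enclosure approximately.

\begin{definition}[Tame Solution]
A solution is \emph{$W$-tame} on $[0,T]$ if it exists there, $|v(0)|\le W$, $r(0)\ge W^{-2}$, and $\sigma_W(x(t))\le3\Lambda$ for all $t\in[0,T]$.
\end{definition}

A $W$-tame solution has $|E|\le W^2$, and rescales to a $1$-tame solution on $[0,W^3T]$. Tameness does not refer to times after $T$, so it can be used up to a stopping time.

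\begin{lemma}[Tame Continuity]\label{lem:tame}
A $W$-tame solution satisfies $|q(t)-q(s)|\le C(W|t-s|+|t-s|^{2/3})$ on $[0,T]$. In particular there is $c_0\in(0,1]$ such that, for $0<\gamma\le W^{-2}$, no body moves more than $\gamma/4$ within time $c_0\gamma^{3/2}$.
\end{lemma}
\begin{proof}
Almost everywhere $\dot F_\rho=\dot\varphi_S$ for a maximizer $S$. By Lemma~\ref{lem:convex}(1), $F_\rho$ has Lipschitz constant at most $3\Lambda(W+(m\rho)^{-1/2})$. Take $\rho=|t-s|^{2/3}$ and apply Lemma~\ref{lem:convex}(3). \qed
\end{proof}

\subsection{Close Encounters}\label{sec:close}

One passage of two bodies at distance $\rho$ takes time of order $\rho^{3/2}$. The next theorem says that a tame solution has room for only a bounded number of such passages, uniformly in $\rho$.

\begin{theorem}[Duration of Close Encounters]\label{thm:time}
If a solution is $W$-tame on $[0,T]$, then for every $\rho>0$,
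\[
\bigl|\{t\in[0,T]: r(t)\le\rho\}\bigr|\le C(1+W^3T)\,\rho^{3/2}.
\]
\end{theorem}
\begin{proof}[Sketch]
The full proof, in Appendix~\ref{app:time}, is an induction on the size of an isolated cluster.
\begin{itemize}
\item The speed enclosure bounds the internal energy of a cluster in terms of its gap. A cluster much smaller than its gap therefore has a convex moment of inertia $I$, and contracts and expands only once.
\item The quantity $\dot I/I^{1/4}$ is bounded and almost monotone. It increases by a fixed amount whenever two members are much closer than the size of the cluster.
\item This can happen only in boundedly many time windows. In each window the cluster splits into two isolated parts, and induction applies. \qed
\end{itemize}
\end{proof}

\begin{corollary}\label{cor:cost}
If a solution is $W$-tame on $[0,T]$ and $r\ge\eps$ there, with $\eps\le1$, then $L(T)\le C(1+W^3T)(1+\log(1/\eps))$.
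\end{corollary}
\begin{proof}
Conservation of energy gives $|v|^2\le C(W^2+1/r)$, so $\lambda^{-3/2}\le C(W^3+r^{-3/2})$. By Theorem~\ref{thm:time}, each dyadic range of $r$ between $\eps$ and $1$ contributes at most $C(1+W^3T)$ to $\int r^{-3/2}dt$. \qed
\end{proof}

\begin{theorem}[Probability of Close Encounters]\label{thm:measure}
Let $W,T\ge1$ and $\eps>0$. The set of $x_0\in\cB_W$ whose solution, for some $t\le T$, is $W$-tame on $[0,t]$ and has $r(t)\le\eps$, has volume at most $C(WT)^a\eps^{(d-1)/2}$.
\end{theorem}

Intuitively, the enclosure allows a relative position of length $\ell$ a relative velocity of size only $W+\ell^{-1/2}$. This is integrable at $\ell=0$, so multiple encounters cost no more volume than binary ones. The proof is in Appendix~\ref{app:measure}.

\begin{example}[Two Bodies]
For $n=2$ the relative position $y$ has pericenter distance at most $|y\wedge\dot y|^2$. The incoming states with $|y\wedge\dot y|\le\eps^{1/2}$ have volume of order $\eps^{(d-1)/2}$. Their speed near collision is $O(r^{-1/2})$, so they spend time at least $c\rho^{3/2}$ at distance below $\rho$, for $2\eps\le\rho\le1$. Thus the exponents in Theorems~\ref{thm:time} and~\ref{thm:measure} are already attained by two bodies.
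\end{example}

\subsection{Running Times}\label{sec:times}

Theorems~\ref{thm:taylor} and~\ref{thm:speed} and Corollary~\ref{cor:cost} give a deterministic bound at once.

\begin{theorem}[Worst-Case Complexity]\label{thm:worst}
Let $x_0\in\cB_R$. Suppose that the solution exists on $[0,T+1]$ with $|q|\le R$, and that $r\ge\eps$ on $[0,T]$, where $\eps\le1$. Then $\Taylor$ outputs a $k$-bit trace on $[0,T]$ in time $\poly(k,T,R,\log(1/\eps))$.
\end{theorem}

The hypotheses on the solution can be dropped by letting the machine watch the speed ratio.

\begin{theorem}[Expected Complexity]\label{thm:expected}
There is a machine with inputs $k,T,R$ and $x_0\in\cB_R$ that, when it halts, outputs either a $k$-bit trace on $[0,T]$ or the answer \emph{escape}.
\begin{enumerate}
\item It answers \emph{escape} only if the solution fails to exist with $|q|\le R$ on all of $[0,T+1]$. For almost every $x_0$, this means that a body leaves the ball of radius $R$ by time $T+1$.
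\item If $x_0$ is random in $\cB_R$ with density at most $D\ge2$, then the expected running time is $\poly(k,T,R,\log D)$. So is every fixed moment of the running time.
\end{enumerate}
\end{theorem}
\begin{proof}
Run $\Taylor$. Before the step at time $t_j$, compute $\sigma_R(x(t_j))$ with error at most $\Lambda/2$, and answer \emph{escape} if the result exceeds $2\Lambda$. Appendix~\ref{app:taylor} shows that the working precision suffices for this test, and that the solution is $R$-tame on every interval the machine has covered.

If the machine answers \emph{escape}, then $\sigma_R(x(t_j))>\Lambda$. Part 1 follows from Theorems~\ref{thm:speed} and~\ref{thm:saari}.

Suppose that round $N$ ends without an answer. Each of its steps adds at least $c$ to $L$, so Corollary~\ref{cor:cost} gives
\[
cN\le L(t_N)\le CR^3T\bigl(1+\log(1/\eps)\bigr),\qquad\eps=\min\Bigl\{1,\min_{[0,t_N]}r\Bigr\}.
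\]
By Theorem~\ref{thm:measure}, this has probability at most $CD(RT)^a\exp(-cN/(R^3T))$. The last value of $N$ therefore has an exponential tail on the scale $R^3T\log(DRT)$. The running time is polynomial in this value and in $k,T,R$. \qed
\end{proof}

The logarithmic dependence on $D$ gives a strong form of smoothed complexity \cite{ST}. If $x_0$ is uniform in an arbitrary cube of side $2^{-s}$ inside $\cB_R$, then the expected running time is $\poly(k,T,R,s)$.

\section{Three and Four Bodies}\label{sec:four}

To remove the ball, it remains to show that a solution rarely leaves the speed enclosure.

\begin{theorem}[Probability of Fast Motions]\label{thm:fast}
Let $n\in\{3,4\}$, $d\in\{2,3\}$, $T\ge1$ and $W\ge R\ge1$. The set of $x_0\in\cB_R$ whose solution reaches a state with $\sigma_W>\Lambda$ by time $T$ has volume at most $C(RT)^a/W$.
\end{theorem}
\begin{proof}[Sketch]
The full proof is in Appendix~\ref{app:fast}.
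\begin{itemize}
\item Stop the solution just after $\sigma_W$ first exceeds $\Lambda$. Until then it is tame.
\item Either three bodies have come within distance $2W^{-2}$, or tidal forces have lowered the energy of a pair below $-W^2$.
\item Both events force the solution through a region of small volume. With four bodies, conservation of angular momentum controls the one remaining relative motion. \qed
\end{itemize}
\end{proof}

\begin{theorem}[Average-Case Complexity]\label{thm:average}
Let $n\in\{3,4\}$ and $d\in\{2,3\}$. There is a constant $\delta>0$ such that the following holds. If $x_0$ is random in $\{|q|\le R,\ |v|\le R\}$ with density at most $D$, then $\Taylor$ almost surely outputs a $k$-bit trace on $[0,T]$, and its running time $\tau$ satisfies
\[
\mathbb{E}[\tau^\delta]\le C(k+T+R+D).
\]
\end{theorem}
\begin{proof}
Let $z\ge z_0=T+R+D$. Put $R'=z^{a_1}$, $W=z^{a_2}$ and $\eps=z^{-a_3}$, choosing the constants $a_1,a_2,a_3$ sufficiently large in this order. Then each of the following events has probability at most $C/z$:
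\begin{itemize}
\item $r(0)<1/R'$;
\item $x_0\in\cB_{R'}$ and $\sigma_W$ exceeds $\Lambda$ by time $T$, by Theorem~\ref{thm:fast};
\item $x_0$ lies in the set of Theorem~\ref{thm:measure} for $W$, $T$ and $\eps$.
\end{itemize}
Outside these events, the solution is $W$-tame and has $r>\eps$ for as long as it exists in $[0,T]$. Conservation of energy keeps it in a compact set of states, so it exists on all of $[0,T]$. By Corollary~\ref{cor:cost} and Theorem~\ref{thm:taylor}, $\tau\le C(k+z)^a$.

The machine does not depend on $z$. Hence $\Pr[\tau^{1/a}>C(k+z)]\le C/z$ for all $z\ge z_0$. Integrating this tail proves the claim with $\delta=1/(2a)$. \qed
\end{proof}

\section{Related Works}

\noindent\emph{Complexity of Gravitational Motion:}
The closest earlier work is \cite{KTZ}. It introduced the strategy, followed here, of bounding average running time through the volume of almost singular states. Polynomial differential equations can be solved in time polynomial in the length of the solution curve \cite{PG}. The usual polynomial form of \eqref{eq:newton} has the inverse distances as variables, so this gives a bound polynomial in $1/\eps$. Radii of analyticity like that in Lemma~\ref{lem:step}, and the resulting time renormalizations, are studied in \cite{ACMM}. On the negative side, Vasiliev and Pavlov \cite{VP} show for the Sitnikov problem that the number of input digits needed can grow linearly with $T$. The PSPACE-hard instances of Doron-Arad and Mossel \cite{DM} have mass ratios that shrink with the input size, whereas the masses are fixed here.

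\smallskip
\noindent\emph{Singularities of the $n$-Body Problem:}
Saari proved that collisions have measure zero \cite{Saari73} and that almost every four-body solution is global \cite{Saari77}. Fleischer and Knauf \cite{FK} generalized the first result using Graf's partition and volume estimates in Jacobi coordinates; see \cite{DQ,Quaschner} for recent developments. Theorems~\ref{thm:measure} and~\ref{thm:fast} use volume estimates of the same kind. The earlier results concern solutions that actually become singular, and the exponent $2/3$ is classical for a single collision solution \cite{PS}. The new ingredient is that Theorems~\ref{thm:speed} and~\ref{thm:time} hold uniformly over solutions that only come close. The quantity $\dot I/I^{1/4}$ is McGehee's monotone variable \cite{McGehee74}. Counting bad scales by the increments of a monotone quantity is familiar from geometric analysis \cite{CN}, and Theorem~\ref{thm:time} is analogous to the uniform bound on the number of collisions of hard balls \cite{BFK}.

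\section{Conclusion and Future Works}

This paper showed that the three-body and four-body problems are computable in polynomial time on average, and that any fixed number of bodies can be followed in expected polynomial time until an escape is certified. Close encounters contribute only logarithmically, so fast escapes are the only remaining obstacle for $n\ge5$. The proof of Theorem~\ref{thm:average} applies to any $n$ for which Theorem~\ref{thm:fast} holds with some negative power of $W$.

Two further questions remain open. The constants obtained here grow rapidly with $n$, and it is unclear whether a polynomial dependence on $n$ is possible. It is also unclear whether Theorem~\ref{thm:time}, whose proof uses attraction, holds for electric charges of both signs.

\section*{AI Usage Disclosure}
This paper, including its proofs, was produced by an AI system. The proofs have not been machine-checked.

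\appendix
\section{Proofs}

\subsection{Validated Integration}\label{app:taylor}

\begin{proof}[Theorem~\ref{thm:taylor}]
Query the oracle at increasing precision until $\lambda(x_0)$ is known up to a constant factor. This gives an integer $\beta$ with $\beta(x_0)\le\beta\le C\beta(x_0)$. Round $N$ uses the precision $p=k+C_1(N+\beta)$, for a large constant $C_1$.

The round computes dyadic states $y_j$ at dyadic times $t_j$. Write $\lambda_j=\lambda(y_j)$ and $\eta_j=\norm{y_j-x(t_j)}_{\lambda_j}$. The oracle supplies $y_0$ with $\eta_0\le2^{-p}$. Step $j$ does the following.
\begin{itemize}
\item Choose a power of two $h_j\in[\lambda_j^{3/2}/640,\ \lambda_j^{3/2}/160]$. Shorten it if $t_j+h_j>T$, and put $t_{j+1}=t_j+h_j$.
\item Compute a rational polynomial $P_j$ that is within $2^{-p}$, in $\norm{\cdot}_{\lambda_j}$ on $[0,h_j]$, of the degree $p$ Taylor polynomial of the solution from $y_j$.
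\item Round $P_j(h_j)$ to $y_{j+1}$, again with error at most $2^{-p}$.
\end{itemize}
If $T$ is reached within $N$ steps, the machine outputs the $P_j$.

As long as $\eta_j+2^{-p}$ is below a small constant, Lemma~\ref{lem:step} shows that the solution exists up to $t_{j+1}$ and that $\norm{y_{j+1}-y_j}_{\lambda_j}\le1/10$. By \eqref{eq:slow}, $\lambda_{j+1}/\lambda_j\in[\frac12,2]$, and so $\eta_{j+1}\le C(\eta_j+2^{-p})$. For large $C_1$, induction gives
\[
\eta_j\le(2C)^j2^{-p},\qquad\lambda_j\ge2^{-j}\lambda_0\qquad(j\le N).
\]
The absolute error of $P_j$ is at most $C\lambda_j^{-1/2}(\eta_j+2^{-p})\le2^{-k}$. Thus the output is correct.

During step $j$, \eqref{eq:slow} gives $\lambda(x(t))\le2\lambda_j$. An unshortened step therefore adds at least $c$ to $L$, and every round with $N>CL(T)$ reaches $T$.

It remains to bound the cost of a step. The $y_j$ have $O(p)$ bits. With the additional variables $s_{ij}=|q_i-q_j|^{-1}$, for which $\dot s_{ij}=-s_{ij}^3(q_i-q_j)\cdot(v_i-v_j)$, the system is polynomial with rational coefficients. The $l$-th derivative of a coordinate is a polynomial of degree $O(l)$, in a fixed number of variables, whose coefficients have $O(l\log(l+1))$ bits. For $l\le p$ these polynomials can be computed symbolically, and evaluated to the required accuracy, in time $\poly(p)$. \qed
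\end{proof}

\paragraph{The test in Theorem~\ref{thm:expected}.}
Initially $\sigma_R\le1$. Suppose inductively that $\sigma_R(x(t_j))\le3\Lambda$. All gaps of $y_j$ are at least $\lambda_j$. So $y_j$ determines the gaps of $x(t_j)$ with relative error $2\eta_j$, and the velocities with absolute error $\lambda_j^{-1/2}\eta_j$. For large $C_1$, this determines $\sigma_R(x(t_j))$ within $\Lambda/2$.

If the test is passed, then $\sigma_R(x(t_j))\le5\Lambda/2$. Let $g=g_S(t_j)$, so that $g\ge\lambda_j/2$. During the step each body moves at most $\lambda_j/50$, so $g_S$ stays in $[3g/4,5g/4]$. By \eqref{eq:cut}, $v_S$ changes by at most $g^{-1/2}/20$. Hence $\sigma_R\le(5/4)^{1/2}(5\Lambda/2+1/20)\le3\Lambda$ throughout the step.

\subsection{Duration of Close Encounters}\label{app:time}

For a cluster $S$, let $r_S$ be the least distance between two of its bodies. Let $\ell_S$ be the length of the longest edge in a minimum spanning tree of their positions. For singletons put $r_S=\infty$ and $\ell_S=0$. If every body moves by at most $\eta$, then $r_S$, $\ell_S$ and $g_S$ change by at most $2\eta$. Deleting a longest edge \emph{splits} $S$ into parts $S_1,S_2$ at distance $\ell_S$ from each other, with
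\begin{equation}\label{eq:split}
\ell_{S_j}\le\ell_S,\qquad g_{S_j}\ge\min\{g_S,\ell_S\},\qquad|q_{S_1}-q_{S_2}|\le n\ell_S.
\end{equation}

Define $I_S=\sum_{i\in S}m_i|q_i-q_S|^2$ and $K_S=\frac12\sum_{i\in S}m_i|v_i-v_S|^2$. Let $U_S$ be the part of $U$ that comes from pairs in $S$, and put $E_S=K_S-U_S$. Then $c\ell_S^2\le I_S\le C\ell_S^2$. The acceleration $f_i$ of $i\in S$ caused by the bodies outside $S$ satisfies $|f_i|\le g_S^{-2}$. Differentiation gives
\begin{equation}\label{eq:LJ}
\ddot I_S=4K_S-2U_S+O(\ell_S/g_S^2),\qquad
\dot E_S=\sum_{i\in S}m_i(v_i-v_S)\cdot f_i.
\end{equation}
By rescaling it suffices to prove Theorem~\ref{thm:time} for $W=1$. For the rest of this subsection, the solution is $1$-tame on $[0,T]$.

\begin{lemma}\label{lem:virial}
$|\dot I_S|\le C\bigl(\ell_S+\ell_S^{1/2}+\ell_Sg_S^{-1/2}\bigr)$ for every cluster $S$.
\end{lemma}
\begin{proof}
Use induction on $|S|$, and split $S$ at the given time. For these fixed parts,
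\[
I_S=I_{S_1}+I_{S_2}+\frac{m_{S_1}m_{S_2}}{m_S}|q_{S_1}-q_{S_2}|^2.
\]
By \eqref{eq:split}, $g_{S_j}^{-1/2}\le g_S^{-1/2}+\ell_S^{-1/2}$. Tameness bounds the derivative of the last term by $C\ell_S(1+g_S^{-1/2}+\ell_S^{-1/2})$. The induction hypothesis gives the same bound for the other two terms. \qed
\end{proof}

\begin{lemma}\label{lem:energy}
$|E_S|\le C/\min\{1,g_S\}$ for every cluster $S$.
\end{lemma}
\begin{proof}
Fix $t$, and put $g=\min\{1,g_S(t)\}$, $h=c_0g^{3/2}$ and $J=[t-h,t]\cap[0,T]$. Join two bodies if their distance at time $t$ is less than $g$, and let $B$ range over the connected components. By Lemma~\ref{lem:tame}, on $J$ one has $g_S\ge g/2$, $g_B\ge g/2$ and $\ell_B\le3g/2$. Together with tameness, this gives
\[
K=\sum_BK_B+O(1/g),\qquad U=\sum_BU_B+O(1/g)\qquad\text{on }J.
\]
Put $I=\sum_BI_B$. Since $|K-U|\le1$, \eqref{eq:LJ} yields $\ddot I=2K+O(1/g)$. Lemma~\ref{lem:virial} yields $|\dot I|\le Cg^{1/2}$. Therefore $\int_JK\,ds\le Cg^{1/2}$.

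There is $s\in J$ with $K(s)\le C/g$: this follows by averaging if $t\ge h$, and $s=0$ works otherwise. Then $|E_S(s)|\le K(s)+U(s)\le C/g$. By \eqref{eq:LJ} and the Cauchy--Schwarz inequality, $E_S$ varies on $J$ by at most $Cg^{-2}(h\int_JK\,ds)^{1/2}\le C/g$. \qed
\end{proof}

\begin{proof}[Theorem~\ref{thm:time}]
The following claim is proved by induction on $|S|$. If $0<g\le1$ and $J\subseteq[0,T]$ is a closed interval of length at most $g^{3/2}$ on which $g_S\ge g$, then
\begin{equation}\label{eq:claim}
\bigl|\{t\in J:r_S(t)\le\rho\}\bigr|\le C\rho^{3/2}\qquad\text{for all }\rho>0.
\end{equation}
The theorem follows by taking the full set with $g=1$ and covering $[0,T]$ by unit intervals. The claim is trivial for singletons. Let $|S|\ge2$, and write $\ell=\ell_S$ and $I=I_S$.

\smallskip\noindent\emph{Step 1: windows in which $S$ splits.}
Suppose that $\gamma\le1$, $\ell(s)\ge\gamma$ and $g_S(s)\ge\gamma$. Then the bound in \eqref{eq:claim} holds on the window $\{t\in[0,T]:|t-s|\le c_0\gamma^{3/2}\}$. For $\rho\ge\gamma/2$ this follows from the length of the window. For $\rho<\gamma/2$, split $S$ at time $s$. By \eqref{eq:split} and Lemma~\ref{lem:tame}, both parts have gap at least $\gamma/2$ throughout the window. So $r_S\le\rho$ implies $r_{S_1}\le\rho$ or $r_{S_2}\le\rho$. Cut the window into six pieces and apply the induction hypothesis with $\gamma/2$ in place of $g$.

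\smallskip\noindent\emph{Step 2: reduction to a small cluster.}
Let $\kappa\le1$ be a small constant. Divide $J$ into $O(1)$ intervals of length at most $c_0(\kappa g)^{3/2}$. Step 1 handles those on which $\ell\ge\kappa g$ somewhere. So assume that $\ell<\kappa g$ on all of $J$. By \eqref{eq:LJ} and Lemma~\ref{lem:energy},
\begin{equation}\label{eq:two}
\ddot I=2U_S+O(1/g)=2K_S+O(1/g).
\end{equation}
Also $U_S\ge m^2/r_S\ge m^2/\ell>m^2/(\kappa g)$. For small $\kappa$, this and Lemma~\ref{lem:virial} give
\begin{equation}\label{eq:convex}
\ddot I\ge m^2/r_S\ge m^2/\ell,\qquad|\dot I|\le C\ell^{1/2}\qquad\text{on }J.
\end{equation}

\smallskip\noindent\emph{Step 3: the size of $S$.}
For $y>0$, the set $\{\ell\le y\}$ lies in $\{I\le Cy^2\}$, which is an interval because $I$ is convex. On that interval $\ddot I\ge c/y$ and $|\dot I|\le Cy^{1/2}$. This proves the first of the bounds
\begin{equation}\label{eq:size}
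\bigl|\{t\in J:\ell\le y\}\bigr|\le Cy^{3/2},\qquad\int_J\ell^{-1/2}dt\le Cg.
\end{equation}
The second follows by summing over $y=2^{-j}g$.

\smallskip\noindent\emph{Step 4: the shape of $S$.}
Put $\nu=\dot I/I^{1/4}$. By \eqref{eq:convex}, $|\nu|\le C$. Moreover
\[
\dot\nu=I^{-1/4}\Bigl(\ddot I-\frac{\dot I^2}{4I}\Bigr).
\]
The Cauchy--Schwarz inequality gives $\dot I^2\le8IK_S$, so \eqref{eq:two} implies $\dot\nu\ge-C\ell^{-1/2}/g$ on $J$. On the other hand, \eqref{eq:convex} gives $\dot I^2/(4I)\le C/\ell$ and $\ddot I\ge m^2/r_S$. Hence there is a constant $\delta\in(0,1]$ such that $\dot\nu\ge c\ell^{-3/2}$ on
\[
H=\{t\in J:r_S\le3\delta\ell\}.
\]
Integrating $\dot\nu$ over $J$ and using \eqref{eq:size} yields
\begin{equation}\label{eq:shape}
\int_H\ell^{-3/2}dt\le C.
\end{equation}

\smallskip\noindent\emph{Step 5: covering.}
Let $A=\{t\in J:r_S\le\delta\ell\}$. Outside $A$, $r_S\le\rho$ implies $\ell\le\rho/\delta$, so \eqref{eq:size} bounds the contribution of these times to \eqref{eq:claim}. For $s\in A$ put
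\[
J_s=\{t\in J:|t-s|\le c_0(\delta\ell(s))^{3/2}\}.
\]
Step 1, with $\gamma=\ell(s)$, applies to each $J_s$. It therefore suffices to cover $A$ by $O(1)$ of these intervals.

If some $J_s$ equals $J$, one interval suffices. Otherwise every $J_s$ has length at least $c_0(\delta\ell(s))^{3/2}$. On $J_s$ each body is within $\delta\ell(s)/4$ of its position at time $s$. So $\ell(s)/2\le\ell\le3\ell(s)/2$ and $r_S\le3\delta\ell(s)/2$ there. Thus $J_s\subseteq H$ and $\int_{J_s}\ell^{-3/2}dt\ge c$. Since $A$ is compact, it has a finite cover by such intervals, and a minimal cover contains each point at most twice. By \eqref{eq:shape}, such a cover has $O(1)$ members. \qed
\end{proof}

\subsection{Probability of Close Encounters}\label{app:measure}

Let $G\ge0$ be a measurable function on states. Preservation of volume, Tonelli's theorem and Markov's inequality give
\begin{equation}\label{eq:occupation}
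\vol\Bigl\{x_0:\int_0^TG(x(t))\,dt\ge\theta\Bigr\}\le\frac T\theta\int G(x)\,dx,
\end{equation}
where the time integral stops if the solution ceases to exist.

Volumes are computed in Jacobi coordinates adapted to the state. Take a minimum spanning tree of all bodies, and delete its edges in order of decreasing length. Each deletion splits a cluster $S$, called a \emph{node}, into parts $S_1,S_2$. There are $n-1$ nodes, and the numbers $\ell_S$ are the edge lengths of the tree. The first node is the \emph{root}. Put
\[
y_S=q_{S_1}-q_{S_2},\qquad u_S=v_{S_1}-v_{S_2},\qquad\mu_S=m_{S_1}m_{S_2}/m_S.
\]
Together with the position and velocity of the total center of mass, these are linear coordinates with Jacobian $\pm1$. Relative to the center of mass, the kinetic energy is $\frac12\sum\mu_S|u_S|^2$ and the angular momentum is $\sum\mu_S\,y_S\wedge u_S$. There are finitely many splitting patterns, so it suffices to estimate the states with one given pattern.

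By \eqref{eq:split} and induction from the root, both parts of a node $S$ have gap at least $\ell_S$. So a state with $\sigma_W\le3\Lambda$ satisfies
\begin{equation}\label{eq:node}
|y_S|\le n\ell_S,\qquad|u_S|\le C\bigl(W+|y_S|^{-1/2}\bigr).
\end{equation}
Two volume bounds for a single node $(y,u)$ follow.
\begin{itemize}
\item[(V1)] If $|y|\le Y$ with $Y\ge W^{-2}$, the volume is at most $C\int_{|y|\le Y}(W+|y|^{-1/2})^d\,dy\le C(WY)^d$.
\item[(V2)] If $|y|\le Y\le CW^{-2}$, all other coordinates are fixed, and $|E|\le E_0$, the volume is at most $CE_0Y^{d/2+1}$. Indeed, for fixed $y$ one has $|u|\le C|y|^{-1/2}$, and $|u|^2$ lies in an interval of length $CE_0$. Since $d\ge2$, these $u$ have volume at most $CE_0|y|^{1-d/2}$. Now integrate over $y$.
\end{itemize}

\begin{proof}[Theorem~\ref{thm:measure}]
For $\eps\ge W^{-2}/4$, use $\vol\cB_W\le CW^{2dn}$. Otherwise, consider a solution in the given set. By Lemma~\ref{lem:tame}, $r\le2\eps$ on $[t-c_0\eps^{3/2},t]\cap[0,t]$. Since $r(0)\ge W^{-2}$, this interval does not contain $0$. The same lemma gives $|q|\le CWT$. So the solution spends time at least $c_0\eps^{3/2}$ in
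\[
Z=\{\sigma_W\le3\Lambda,\ |q|\le CWT,\ |E|\le W^2,\ r\le2\eps\}.
\]
Integrate first over a node with $\ell_S=r$, using (V2). Each of the other $n-2$ nodes contributes at most $C(W^2T)^d$ by (V1), and so does the center of mass. Hence
\[
\vol Z\le CW^2(W^2T)^{d(n-1)}\eps^{d/2+1}.
\]
Apply \eqref{eq:occupation} to the indicator of $Z$, with $\theta=c_0\eps^{3/2}$. \qed
\end{proof}

\subsection{Probability of Fast Motions}\label{app:fast}

Say that a state has a \emph{tight triple} if some three bodies have diameter at most $2W^{-2}$.

\begin{lemma}\label{lem:pairs}
There is a constant $\Lambda_0$ with the following property. If a state has $|E|\le W^2$, has no tight triple, and has $E_{\{i,j\}}\ge-W^2$ for all pairs, then $\sigma_W\le\Lambda_0$.
\end{lemma}
\begin{proof}
Rescale to $W=1$. Call a pair \emph{close} if its distance is at most $1$. Close pairs are disjoint, so together with the remaining singletons they partition the bodies into blocks $B$. Bodies in different blocks have distance greater than $1$. Hence
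\[
\sum_B\tfrac12m_B|v_B|^2+\sum_{\{i,j\}\text{ close}}E_{\{i,j\}}\le E+1\le2.
\]
Every term is at least $-1$, so every term is $O(1)$. Thus $|v_B|\le C$, and $|v_i-v_j|\le C|q_i-q_j|^{-1/2}$ for close pairs.

For any cluster $S$, the velocity $v_S$ is a convex combination of block velocities and of velocities $v_i$ of bodies $i\in S$ whose close partner $j$ lies outside $S$. For such bodies $|q_i-q_j|\ge g_S$. Hence $|v_S|\le C(1+g_S^{-1/2})$. \qed
\end{proof}

\begin{proof}[Theorem~\ref{thm:fast}]
For $W<4R$, use $\vol\cB_R\le CR^{2dn}$. So let $W\ge4R$. Initially $\sigma_W\le1$. By continuity, every solution in the given set has a time $t\le T$ such that it is $W$-tame on $[0,t]$ and $\sigma_W(x(t))>\Lambda$. By Lemma~\ref{lem:tame} and the conservation laws, during $[0,t]$ it lies in the set $Z$ defined by the following conditions:
\begin{itemize}
\item $\sigma_W\le3\Lambda$, $|q|\le CWT$ and $|E|\le R^2$;
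\item the center of mass has position at most $2RT$ and speed at most $R$;
\item the angular momentum about the center of mass is at most $CR^2$.
\end{itemize}

\smallskip\noindent\emph{A volume estimate.}
Fix a splitting pattern, and number its nodes $1,\dots,n-1$ with the root last. Let $Z'\subseteq Z$ consist of the states with this pattern and $\ell_1\le3W^{-2}$. The claim is that for measurable $\psi\ge0$,
\begin{equation}\label{eq:volume}
\int_{Z'}\psi(y_2)\,dx\le C(RT)^a\,W^{-d}\int_{|y|\le CWT}\psi(y)\bigl(W+|y|^{-1/2}\bigr)^d\,dy.
\end{equation}
Integrate first over node $1$. By (V2), this contributes at most $CR^2W^{-d-2}$.

If $n=4$, integrate next over the root. By \eqref{eq:node}, $|y_1\wedge u_1|\le C$ on $Z'$. Therefore
\[
|\mu_2\,y_2\wedge u_2+\mu_3\,y_3\wedge u_3|\le CR^2,
\]
a condition that does not involve node $1$. For fixed $y_2,u_2,y_3$, it confines the component of $u_3$ orthogonal to $y_3$ to a ball of radius $CR^2/|y_3|$. The parallel component is bounded by \eqref{eq:node}. So the root contributes at most
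\[
C\int_{|y|\le CWT}\bigl(W+|y|^{-1/2}\bigr)\Bigl(\frac{R^2}{|y|}\Bigr)^{d-1}dy\le CR^{2(d-1)}W^2T.
\]
For $n=3$ this factor is absent. Finally, integrate over $u_2$ using \eqref{eq:node}, and over the center of mass. This proves \eqref{eq:volume}.

By Lemma~\ref{lem:pairs} and $\Lambda\ge\Lambda_0$, one of the following two cases occurs.

\smallskip\noindent\emph{Case 1: there is a tight triple at some time in $[0,t]$.}
Since $r(0)\ge16W^{-2}$, Lemma~\ref{lem:tame} shows that this time is preceded by an interval of length $c_0W^{-3}$ on which the three bodies have diameter at most $3W^{-2}$. There the two shortest edges of the spanning tree are at most $3W^{-2}$. Number the nodes by increasing edge length, and let $\psi$ be the indicator of $\{|y|\le3nW^{-2}\}$. The integral on the right of \eqref{eq:volume} is at most $CW^{-d}$. By \eqref{eq:occupation}, the initial states in this case have volume at most $C(RT)^aW^{3-2d}$.

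\smallskip\noindent\emph{Case 2: there is no tight triple in $[0,t]$, and $E_B(t)<-W^2$ for a pair $B=\{i,j\}$.}
Since $E_B(0)\ge-R/4$, there is an interval $J\subseteq[0,t]$ on which $E_B\le-W^2/2$ and over which $E_B$ drops by at least $W^2/2$. On $J$,
\[
r_B\le W^{-2}/2,\qquad g_B\ge3W^{-2}/2,\qquad|v_i-v_j|\le Cr_B^{-1/2},
\]
where the second bound holds because there is no tight triple. The segment from $q_i$ to $q_j$ stays at distance at least $2g_B/3$ from the other bodies, so $|f_i-f_j|\le Cr_B/g_B^3$. By \eqref{eq:LJ},
\[
|\dot E_B|\le|v_i-v_j|\,|f_i-f_j|\le CW^{-1}g_B^{-3},
\qquad\text{so}\qquad\int_Jg_B^{-3}\,ds\ge cW^3.
\]

Since $r_B<g_B$, the pair $B$ is a node other than the root. Number it $1$. The spanning tree also has an edge of length $g_B$, which belongs to node $2$ or to the root. The root has the longest edge, so $\ell_2\le g_B$ in both situations. Consequently $g_B^{-3}\le C\psi(y_2)$ for $\psi(y)=(|y|+W^{-2})^{-3}$.

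For this $\psi$, the integral on the right of \eqref{eq:volume} is at most
\[
CW^{6-d}+CW^d\int_{W^{-2}}^{CWT}s^{d-4}\,ds\le
\begin{cases}CW^4,&d=2,\\ CW^3\log(WT),&d=3.\end{cases}
\]
Apply \eqref{eq:occupation} with $\theta=cW^3$, taking for $G$ the sum of $\psi(y_2)\mathbf{1}_{Z'}$ over the finitely many numbered patterns. The initial states in this case have volume at most $C(RT)^aW^{-1}$ for $d=2$, and at most $C(RT)^aW^{-3}\log W$ for $d=3$.

In both cases and both dimensions, the volume is at most $C(RT)^a/W$. \qed
\end{proof}

\end{document}
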